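\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\operatorname{id}}

\title{Higher Massey products and degree one maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that on a closed oriented manifold, every Massey product of four or more rational classes of even degree pulls back trivially under a suitable degree one map. In odd degrees there are products of every order which survive all maps of non-zero degree, and for quadruple products a single odd entry already allows this. These results rest on a linear criterion for a Massey product to become trivial on a dominating manifold. We also show that the vanishing of all Massey products, unlike formality, is not preserved under domination of rational Poincar\'e duality spaces.
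\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper addresses three questions about Massey products and maps of non-zero degree:
\begin{itemize}
\item Which Massey products on a given manifold can be made trivial by pulling back along such a map?
\item Are there products of order at least four which survive every such map?
\item Can the domain be free of non-trivial Massey products when the target is not?
\end{itemize}
Throughout, manifolds are smooth, closed, connected and oriented, and cohomology is rational.

L.~Taylor \cite{Ta10} proved that a non-trivial triple Massey product stays non-trivial under any map of non-zero degree. Milivojevi\'c, Stelzig and Zoller proved that formality passes from the domain of such a map to its target \cite{MSZ23}; see \cite{E26} for other coefficients. In \cite[Theorem B]{MSZ} they showed that Taylor's theorem fails for quadruple products. Their example is a specially constructed map of rational Poincar\'e duality spaces under which one product $\langle x,x,y,y\rangle$ of degree two classes becomes trivial. Higher products can also become trivial under field extension \cite{M23}.

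Call a Massey product $\langle\xi_1,\dots,\xi_k\rangle$ on a manifold $X$ \emph{removable} if $0\in\langle f^*\xi_1,\dots,f^*\xi_k\rangle$ for some non-zero degree map of manifolds $f\colon Y\to X$. Our main result is that in even degrees the behavior found in \cite{MSZ} is shared by all higher products on all manifolds.

\begin{thmintro}\label{thmA}(Theorem \ref{thm:even})
Let $X$ be a manifold, let $k\geq4$, and let $\xi_1,\dots,\xi_k$ be classes of positive even degree whose Massey product is defined. Then there is a degree one map of manifolds $f\colon Y\to X$, inducing an isomorphism on fundamental groups, such that $0\in\langle f^*\xi_1,\dots,f^*\xi_k\rangle$.
\end{thmintro}

We also determine the dimensions in which a non-trivial $k$-fold product, $k\geq 4$, can pull back trivially: they are $n\geq3$ in general, and $n\geq k+4$ for simply connected manifolds (Proposition \ref{prop:dim}).

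By Taylor's theorem the condition $k\geq4$ cannot be dropped. Neither can the condition on the degrees:

\begin{thmintro}\label{thmB}(Propositions \ref{prop:odd} and \ref{prop:four})
Let $k\geq3$ and let $d_1,\dots,d_k$ be positive integers. Suppose that all $d_i$ are odd, or that $k=4$ and some $d_i$ is odd. Then some manifold carries a defined Massey product of classes of degrees $d_1,\dots,d_k$ which is not removable.
\end{thmintro}

Hence all quadruple products of given degrees are removable if and only if all four degrees are even. Likewise, all $k$-fold products of classes of degree $d$ are removable if and only if $k\geq4$ and $d$ is even. For $k\geq5$ and degrees of mixed parity, we do not decide whether non-removable products always exist.

Both theorems come from a criterion valid in all degrees (Theorem \ref{thm:crit}). A Massey product is trivial when a certain universal cdga admits an algebra map to the forms on $X$, and we show that it is removable exactly when there is a module map. The relevance of module maps was recognized in \cite{MSZ,MSZ23}. In particular, \cite[Remark 4.2]{MSZ} points out the freedom that such a map has on a product of two primitives. To use this freedom on an arbitrary manifold, we compare the universal cdga with the Taylor resolution of a monomial ideal.

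The dominating space in \cite{MSZ} still carries a non-trivial quadruple product in dimensions at least $12$ \cite[Lemma 4.16]{MSZ}. Our last result shows that this can be avoided.

\begin{thmintro}\label{thmC}(Theorem \ref{thm:none})
For every $k\geq4$ there is a non-zero degree map $Y\to X$ of simply connected rational Poincar\'e duality spaces such that $X$ carries a non-trivial $k$-fold Massey product, while all Massey products on $Y$ are trivial.
\end{thmintro}

Section \ref{sec:prelim} introduces the universal cdga, and Section \ref{sec:crit} proves the criterion. In Section \ref{sec:even} we prove Theorem \ref{thmA} and give examples in the lowest dimensions. Section \ref{sec:odd} contains the proof of Theorem \ref{thmB}, and Section \ref{sec:none} the example for Theorem \ref{thmC}.

\section{Preliminaries}\label{sec:prelim}

Massey products have at least three entries, all homogeneous of positive degree. We write $\bar a=(-1)^{|a|+1}a$. Fix $k\geq3$ and degrees $d_1,\dots,d_k\geq1$. Let $U$ be the free graded commutative algebra on generators $a_{ij}$, $0\leq i<j\leq k$, with
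\[
|a_{ij}|=1+\sum_{i<l\leq j}(d_l-1),\qquad da_{ij}=\sum_{i<l<j}\bar a_{il}\,a_{lj}.
\]
These are the equations of a defining system \cite{K66}; compare \cite{Dw75,BT00}. Put $x_i=a_{i-1,i}$ and $m=da_{0k}$. We have sub-cdga's
\[
T=\Lambda(x_1,\dots,x_k)\ \subset\ U'=\Lambda\bigl(a_{ij}:(i,j)\neq(0,k)\bigr)\ \subset\ U .
\]
Let $A$ be a cdga and $\xi_i\in H^{d_i}(A)$. A choice of representatives is a cdga map $T\to A$. The product $\langle\xi_1,\dots,\xi_k\rangle$ is \emph{defined} if this map extends to a cdga map on $U'$, and it then consists of the images of $[m]$ under all extensions. It is \emph{trivial}, i.e.\ contains zero, if the map extends to $U$. None of this depends on the representatives \cite{K66}.

Give $a_{ij}$ the \emph{weight} $e_{i+1}+\dots+e_j\in\Z^k$. The differential preserves weights. A monomial of weight $\lambda$ and word length $\nu$ has degree $\nu+\sum_l\lambda_l(d_l-1)$. Hence a map preserving degree and weight also preserves word length.

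Call $a_{ij}$ \emph{long} if $j-i\geq2$. As a $T$-module, $U$ is free on the monomials in the long generators, including $1$. We call these the \emph{basis monomials}. Give $a_{ij}$ the \emph{height} $j-i-1$. Then $T$ has height zero, and $d$ lowers height by one. A morphism of dg-$T$-modules is called \emph{unital} if it sends $1$ to $1$.

\begin{lem}\label{lem:lift}
Let $P\subseteq U$ be a dg submodule spanned over $T$ by basis monomials of degree at most $D\leq\infty$. Let $g\colon M\to M'$ be a morphism of dg-$T$-modules which is an isomorphism on cohomology in degrees $\leq D+1$. Then every morphism $P\to M'$ lifts to $M$ up to homotopy.
\end{lem}

\begin{proof}
For any morphism $\delta\colon P\to C$, one can try to build a $T$-linear null-homotopy $K$ by induction on height. For a basis monomial $v$, the element $\delta(v)-K(dv)$ is a cocycle, and $K(v)$ has to be a primitive of it. Take $C$ to be the mapping cone of $g$ and $\delta$ the composite $P\to M'\to C$. Since $H^{\leq D}(C)=0$, all the primitives exist. A null-homotopy of $\delta$ gives the lift.
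\end{proof}

Below, $M$ is always concentrated in non-negative degrees. A lift which sends $[1]$ to $[1]$ is then unital. We will also use two standard facts; for the second see \cite[Section 8]{MSZ}.

\begin{lem}\label{lem:triv}
A defined Massey product is trivial if one of its entries is zero. On a cdga whose cohomology satisfies Poincar\'e duality, it is also trivial if it lies in the top degree.
\end{lem}

\begin{proof}
Take a defining system. If $\xi_l=0$, replace the image of $a_{ij}$ by zero whenever $i<l\leq j$. In the second case we may thus assume $\xi_1\neq0$. Adding a cocycle $z$ to the image of $a_{1k}$ changes the value by $\pm\xi_1[z]$, and every top degree class has this form.
\end{proof}

\section{A linear criterion}\label{sec:crit}

\begin{thm}\label{thm:crit}
Let $X$ be an $n$-manifold, let $A=A_{PL}(X)$, and let $T\to A$ represent classes $\xi_i\in H^{d_i}(X)$. The following are equivalent:
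\begin{enumerate}
\item There is a non-zero degree map of manifolds $f\colon Y\to X$ with $0\in\langle f^*\xi_1,\dots,f^*\xi_k\rangle$.
\item There is a unital morphism of dg-$T$-modules $r\colon U\to A$.
\item There is a map as in (1) of degree one.
\end{enumerate}
If all $d_i\geq2$, the map in (3) can be chosen to induce an isomorphism on fundamental groups.
\end{thm}

\begin{proof}
Clearly (3) implies (1). For (1)$\Rightarrow$(2) we use the duality argument of \cite{MSZ23}. Let $D_nA$ be the dual dg-$A$-module, with $(D_nA)^i=(A^{n-i})^\vee$. By Poincar\'e duality, the map $A\to D_nA$, $b\mapsto(a\mapsto\int_Xba)$, is a quasi-isomorphism. By (1), the composite $T\to A\to A_{PL}(Y)$ extends to a cdga map $\varphi\colon U\to A_{PL}(Y)$. Then
\[
U\longrightarrow D_nA,\qquad u\longmapsto\Bigl(a\mapsto\frac1{\deg f}\int_Y\varphi(u)\,f^*a\Bigr)
\]
is a morphism of dg-$T$-modules sending $1$ to $\int_X$. Lemma \ref{lem:lift} lifts it to a unital morphism $U\to A$.

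Now assume (2). We first trivialize the product on a fibration over $X$, and then replace the total space by a manifold.

The cdga $B=A\otimes_TU$ is obtained from $A$ by adjoining the long generators one at a time, in order of height. For each of them take the principal $K(\Q,|a_{ij}|)$-fibration classified by $[da_{ij}]$. The Hirsch lemma says that adjoining the generator models this fibration; see \cite[Theorem 20.3]{Ha83} for bases which are not simply connected. We obtain a finite tower of fibrations $p\colon E\to X$ and a quasi-isomorphism $B\to A_{PL}(E)$ extending $p^*$. In particular $0\in\langle p^*\xi_1,\dots,p^*\xi_k\rangle$.

The chain map $a\otimes u\mapsto a\,r(u)$ is a retraction of $A\to B$. So $p$ is surjective on rational homology. Oriented bordism satisfies $\Omega_*(-)\otimes\Q\cong H_*(-;\Q)\otimes\Omega_*$ naturally \cite{Th54,CF64}, so $p$ is also surjective on rational bordism. Hence the image of $[X,\id]$ in $\Omega_n(X,E)$ is a torsion element.

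On the other hand, the spaces $K(\Q,q)$ have the mod $\ell$ homology of a point for every prime $\ell$. Thus $p$ is an isomorphism on mod $\ell$ homology, and $H_*(X,E;\Z)$ is a rational vector space. By the Atiyah--Hirzebruch spectral sequence, so is $\Omega_n(X,E)$. The image of $[X,\id]$ therefore vanishes. This gives $g\colon Y\to E$ such that $f=pg$ is bordant to $\id_X$. Since $E$ is connected, we can make $Y$ connected by taking connected sums. Then $f$ has degree one and factors through $E$, which proves (3).

Finally let all $d_i\geq2$. If $n\leq3$, the obstructions to extending $T\to A$ over $U$ lie in $H^{\geq4}(X)=0$, and we take $f=\id$. Let $n\geq4$. The long generators have degree at least $3$, so $\pi_1(E)=\pi_1(X)$. As $f$ has degree one, $\pi_1(Y)\to\pi_1(X)$ is onto. Its kernel is normally generated by finitely many elements, since both groups are finitely presented. Represent these by disjoint embedded circles. The circles have trivial normal bundles and are null-homotopic in $E$. Surgery on them gives a map to $E$ which is bordant to $g$ and is an isomorphism on $\pi_1$.
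\end{proof}

\begin{rem}
For $k=3$, each $da_{ij}$ is a $T$-linear combination of $1$ and the long generators. Hence, for $r$ as in (2), the assignment $a_{ij}\mapsto r(a_{ij})$ defines a cdga map $U\to A$. So a removable triple product is trivial, which is Taylor's theorem.
\end{rem}

\section{Even Massey products pulling back trivially}\label{sec:even}

\subsection{Construction of the module map}

In this subsection we prove:

\begin{thm}\label{thm:even}
Given finitely many defined Massey products on a manifold $X$, each of order at least four and with entries of even degree, there is a degree one map of manifolds $Y\to X$ which is an isomorphism on $\pi_1$ and under which they all pull back trivially.
\end{thm}

Let all $d_i$ be even, so that $T$ is a polynomial ring. We will construct a unital morphism $U\to U'$. It factors through the dg submodule $F\subset U$ spanned over $T$ by the basis monomials
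\[
a_{i_1j_1}a_{i_2j_2}\cdots a_{i_sj_s}\qquad\text{with } s\geq0,\quad j_1\leq i_2,\ \dots,\ j_{s-1}\leq i_s .
\]
Such a monomial is determined by the set $S$ of all $l$ with $i_t<l<j_t$ for some $t$, and every $S\subseteq\{1,\dots,k-1\}$ occurs. Denote it by $v_S$. Its weight is the indicator function of $\bigcup_{l\in S}\{l,l+1\}$, and
\begin{equation}\label{eq:taylor}
dv_S=\sum_{l\in S}\pm\,t_{S,l}\,v_{S\setminus\{l\}},
\end{equation}
where $t_{S,l}\in T$ is the monomial which makes the weights agree. Up to signs, $F$ is D.~Taylor's resolution \cite{Ta66} of
\[
R=T/(x_1x_2,\,x_2x_3,\,\dots,\,x_{k-1}x_k).
\]

\begin{lem}\label{lem:UF}
There is a unital morphism of dg-$T$-modules $U\to F$.
\end{lem}

\begin{proof}
Give $R$ the zero differential. Sending $x_i$ to $x_i$ and all long generators to zero defines a cdga map $\pi\colon U\to R$. Indeed, $da_{i-1,i+1}=-x_ix_{i+1}$, and for $j-i\geq3$ every term of $da_{ij}$ contains a long generator.

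We check that $\pi|_F$ is a quasi-isomorphism. Fix a weight $\lambda\in\Z_{\geq0}^k$ and let $S_\lambda=\{l:\lambda_l>0,\ \lambda_{l+1}>0\}$. The weight $\lambda$ part $F_\lambda$ has one basis element for each $S\subseteq S_\lambda$, namely the appropriate monomial multiple of $v_S$. If $S_\lambda$ is empty, $F_\lambda\to R_\lambda$ is an isomorphism of lines. Otherwise $R_\lambda=0$. In that case fix $l\in S_\lambda$. By \eqref{eq:taylor}, $F_\lambda$ is the mapping cone of an isomorphism from the span of the sets containing $l$ to the span of the sets not containing $l$. So it is acyclic.

Now lift $\pi$ along $\pi|_F$ by Lemma \ref{lem:lift}.
\end{proof}

\begin{lem}\label{lem:FU}
If $k\geq4$, there is a unital morphism of dg-$T$-modules $s\colon F\to U'$.
\end{lem}

\begin{proof}
Since $k\geq4$, both $a_{02}$ and $a_{2k}$ are long. Hence the term $z=\bar a_{02}a_{2k}$ of $m$ is, up to sign, one of the $v_S$. Define a $T$-linear map by
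\[
s(a_{0k})=0,\qquad s(z)=z-m,\qquad s(v_S)=v_S\ \text{ for all other }S .
\]
Then $s(da_{0k})=m-m=0=ds(a_{0k})$. The monomial $a_{0k}$ corresponds to the full set $\{1,\dots,k-1\}$, and $z$ to the complement of $\{2\}$. By \eqref{eq:taylor}, neither occurs in $dv_S$ for a proper subset $S$. For such $S$ we get $s(dv_S)=dv_S=ds(v_S)$, using $dm=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:even}]
Consider first a single product. A defining system is a cdga map $U'\to A_{PL}(X)$. The composite $U\to F\to U'\to A_{PL}(X)$ is a unital morphism of dg-$T$-modules, so Theorem \ref{thm:crit} provides the required map. Under pullback, defined products stay defined and trivial ones stay trivial. We can therefore treat the products one after another and compose the maps.
\end{proof}

\subsection{Examples in the lowest dimensions}

We use two properties of the Poincar\'e dualization $P_nA=A\oplus D_nA$ of a cohomologically simply connected cdga $A$ with finite-dimensional cohomology. First, non-trivial Massey products on $A$ remain non-trivial on $P_nA$ \cite[Proposition 3.10]{MSZ}. Second, if $H^{>n-2}(A)=0$, then $P_nA$ models a simply connected $n$-manifold \cite[Corollary 3.7]{MSZ}.

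\begin{prop}\label{prop:dim}
Let $k\geq4$. A degree one map of $n$-manifolds under which a non-trivial $k$-fold Massey product pulls back trivially exists if and only if $n\geq3$. Such a map of simply connected $n$-manifolds exists if and only if $n\geq k+4$.
\end{prop}

\begin{proof}
Every Massey product lies in degree at least $2$. On a simply connected $n$-manifold, a $k$-fold product of non-zero classes lies in degree at least $k+2$, and $H^{n-1}=0$. So both bounds are necessary by Lemma \ref{lem:triv}.

For the simply connected examples, take all $d_i=2$ and $A=U'/(U')^{>k+2}$. The product of the $[x_i]$ is defined on $A$. Suppose it is trivial. The equations involved have degree at most $k+2$, so there is a cdga map $\varphi\colon U\to U'$ fixing $T$. As $d$ is quadratic, we may replace $\varphi$ by its linear part. For degree reasons, $\varphi$ then sends long generators into the span of the long generators, on which $d$ is injective. By induction on height, $\varphi$ fixes $U'$. But $\varphi(a_{0k})=0$, because $U'$ has no generator of degree $k+1$. This gives the contradiction $m=0$. So for $n\geq k+4$ the cdga $P_nA$ models a simply connected manifold with a non-trivial $k$-fold product of degree two classes, and Theorem \ref{thm:even} applies.

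It remains to treat $n=3$, since we can then multiply by the identity of a sphere. Let $N$ be the group of rational upper unitriangular matrices with indices $0,\dots,k$. By Dwyer's theorem \cite[Theorem 2.4]{Dw75}, a product of degree one classes is trivial (resp.\ defined) if and only if the classes form the superdiagonal of a homomorphism from the fundamental group to $N$ (resp.\ to $N$ modulo its center).

Let $L_0\cup\dots\cup L_k\subset S^3$ be Milnor's link \cite{Mi54}, obtained from the Hopf link by repeated Bing doubling away from the component $L_0$. The components $L_1,\dots,L_k$ form an unlink. The longitude of $L_0$ is the commutator $\lambda_0=[\cdots[[\mu_1,\mu_2],\mu_3],\dots,\mu_k]$ of suitably based and oriented meridians. Let $X$ be the result of $0$-surgery on all components, and let $\xi_0,\dots,\xi_k\in H^1(X)$ be dual to the meridians. Write $X=W\cup(S^1\times D^2)$, where $S^1\times D^2$ is the solid torus glued in at $L_0$, with $S^1=\mu_0$ and $\partial D^2=\lambda_0$.

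Killing $\mu_0$ maps $\pi_1(W)$ onto the free group on $\mu_1,\dots,\mu_k$. Hence there is a homomorphism $\rho\colon\pi_1(W)\to N$ with superdiagonal $(\xi_1,\dots,\xi_k)$ and $\rho(\mu_0)=I$. A $k$-fold commutator in $N$ depends only on the superdiagonals of its entries. So every homomorphism with this superdiagonal sends $\lambda_0$ to the central element $I+E_{0k}$. As $\lambda_0$ bounds a disk in $X$, the product $\langle\xi_1,\dots,\xi_k\rangle$ is defined and non-trivial.

Let $\Sigma$ be a torus with an open disk removed, and put $Y=W\cup(S^1\times\Sigma)$. Pinching $\Sigma$ to $D^2$ gives a degree one map $f\colon Y\to X$. Since $I+E_{0k}=[I+E_{02},I+E_{2k}]$, we can extend $\rho$ to $\pi_1(Y)$ by sending the generators of $\pi_1(\Sigma)$ to these two matrices. For $k\geq4$ both have zero superdiagonal. The extension therefore has superdiagonal $(f^*\xi_1,\dots,f^*\xi_k)$, and the pullback is trivial.
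\end{proof}

\section{Massey products surviving every dominant map}\label{sec:odd}

We first reduce Theorem \ref{thmB} to a statement about $U$ and $U'$. Let $U_L\subseteq U$ be the dg submodule spanned over $T$ by the finitely many basis monomials whose weight satisfies $\sum_l\lambda_l\leq L$.

\begin{lem}\label{lem:univ}
Suppose that every defined Massey product of classes of degrees $d_1,\dots,d_k$ on every manifold is removable. Then for each $L$ there is a unital weight-preserving morphism of dg-$T$-modules $r\colon U_L\to U'$.
\end{lem}

\begin{proof}
Let $D$ bound the degrees of the basis monomials of $U_L$. The cdga $U'$ models a CW complex with finite skeleta, namely a tower of principal $K(\Z,|a_{ij}|)$-fibrations classified by suitable multiples of the classes $[da_{ij}]$. Embed a finite complex homotopy equivalent to a high skeleton in a Euclidean space of large dimension, and let $X$ be the boundary of a regular neighborhood. We obtain a cdga map $U'\to A_{PL}(X)$ which is an isomorphism on cohomology in degrees $\leq D+1$.

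This map is a defining system on $X$. By assumption and Theorem \ref{thm:crit}, there is a unital morphism $U\to A_{PL}(X)$. By Lemma \ref{lem:lift}, its restriction to $U_L$ lifts to $U'$. The differentials and the action of $T$ respect weights, so the weight-preserving component of the lift is again a unital morphism.
\end{proof}

\subsection{Classes of odd degree}

\begin{prop}\label{prop:odd}
If $k\geq3$ and all $d_i$ are odd, some manifold carries a defined, non-removable Massey product of classes of degrees $d_1,\dots,d_k$.
\end{prop}

\begin{proof}
All generators are odd, so $U=U_L$ for large $L$. By Lemma \ref{lem:univ}, it suffices to exclude a unital weight-preserving morphism $r\colon U\to U'$.

Graded by word length, $U$ is the Chevalley--Eilenberg complex of the Lie algebra of strictly upper triangular matrices of size $k+1$. By Kostant's theorem \cite[Theorem 5.14]{Ko61}, its cohomology has a basis represented by the monomials
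\[
\omega_\sigma=\prod_{i<j,\ \sigma(i)>\sigma(j)}a_{ij},\qquad\sigma\text{ a permutation of }\{0,\dots,k\}.
\]
The linear form $e_l\mapsto\sigma(l)-\sigma(l-1)$ takes the value $\sigma(j)-\sigma(i)$ on the weight of $a_{ij}$. Among all monomials of $U$ it is minimized only by $\omega_\sigma$. So $\omega_\sigma$ is the only monomial of its weight. If $\sigma\neq\id$, then $\sigma(l-1)>\sigma(l)$ for some $l$, and $x_l$ divides $\omega_\sigma$. It follows that $H(U)$ vanishes in the weight of every basis monomial other than $1$.

Regard $r$ as an endomorphism of $U$, and put $\delta=r-\id$. Then $\delta(1)=0$. Starting from $K(1)=0$, the induction in the proof of Lemma \ref{lem:lift} gives a weight-preserving null-homotopy $K$ of $\delta$, since each cocycle $\delta(v)-K(dv)$ has the weight of $v$. So $r$ induces the identity on $H(U)$. However, the product of all generators represents a non-zero class, and $U'$ vanishes in its weight. This is a contradiction.
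\end{proof}

\begin{rem}
For $d_1=\dots=d_k=1$, the cdga $U'$ is the minimal model of the nilmanifold whose fundamental group is the integral unitriangular group of size $k+1$ modulo its center. This nilmanifold can be used as $X$ in the proof of Lemma \ref{lem:univ}, so it is an explicit example.
\end{rem}

\subsection{Quadruple products}

\begin{prop}\label{prop:four}
If every defined quadruple Massey product of classes of degrees $d_1,\dots,d_4$ on every manifold is removable, then all $d_i$ are even.
\end{prop}

\begin{proof}
Write $a,b,c,u,w$ for $a_{02},a_{13},a_{24},a_{03},a_{14}$. Thus
\begin{gather*}
da=\bar x_1x_2,\qquad db=\bar x_2x_3,\qquad dc=\bar x_3x_4,\\
du=\bar x_1b+\bar ax_3,\qquad dw=\bar x_2c+\bar bx_4,\qquad m=\bar x_1w+\bar ac+\bar ux_4 .
\end{gather*}
Take $r\colon U_5\to U'$ from Lemma \ref{lem:univ}, and let $\delta=r-\id$ on $U_5\cap U'$. This is a $T$-linear chain map to $U'$ which kills $1$ and preserves weight and word length. It sends each of $a,b,c,u,w$ to a multiple of itself. Applying $d$, first for $a,b,c$ and then for $u,w$, shows that these multiples are zero. Also $r(a_{04})=0$, since $U'$ has no generator of that weight. Hence $r(m)=0$, which means that $\delta(\bar ac)=-m$.

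The only quadratic monomials of $U'$ with the weight of $bc$ are $bc$ and $x_3w$. Each of $uc$, $cw$ and, if non-zero, $c^2$ is the only quadratic monomial of $U'$ with its weight. Write
\[
\delta(bc)=\beta\,bc+\kappa\,x_3w,\qquad\delta(uc)=\tau\,uc,\qquad\delta(cw)=\tau'\,cw .
\]
Applying $\delta$ to $d(uc)=\pm x_1bc\pm x_3ac\pm x_3x_4u$ gives
\[
\tau\,d(uc)=\pm x_1(\beta\,bc+\kappa\,x_3w)\pm x_3m .
\]
Comparing coefficients of $x_1x_3w$, we find $\kappa=\pm1$. Moreover, $\delta(bc)$ is closed, since $\delta$ kills $d(bc)\in Tb+Tc$.

Suppose that $d_3$ is odd. Then $|c|\equiv d_4 \bmod 2$, and
\[
d(bc)=\bar x_2x_3c-\bar bx_3x_4,\qquad d(wx_3)=(-1)^{d_4}(\bar x_2x_3c+\bar bx_3x_4).
\]
These are linearly independent, so $\kappa=0$, a contradiction. Thus $d_3$ is even.

Suppose that $d_4$ is odd. Then $c$ has even degree, and $d(c^2)=\pm2x_3x_4c$ is non-zero and killed by $\delta$. So $\delta(c^2)=0$. Applying $\delta$ to $d(cw)=\pm x_3x_4w\pm x_2c^2\pm x_4bc$ gives
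\[
\tau'\,d(cw)=\pm x_4(\beta\,bc+\kappa\,x_3w).
\]
The coefficient of $x_2c^2$ shows that $\tau'=0$. Then $\kappa=0$, again a contradiction. Thus $d_4$ is even.

Exchanging $(x_1,x_2,a,u)$ with $(x_4,x_3,c,w)$ shows in the same way that $d_2$ and $d_1$ are even. The one step which depends on signs now reads, for odd $d_2$,
\[
d(ab)=\bar x_1x_2b-\bar ax_2x_3,\qquad d(x_2u)=(-1)^{d_1+1}(\bar x_1x_2b+\bar ax_2x_3).\qedhere
\]
\end{proof}

\section{A dominating space without Massey products}\label{sec:none}

\begin{thm}\label{thm:none}
For every $k\geq4$ there is a non-zero degree map $Y\to X$ of simply connected rational Poincar\'e duality spaces such that some defined $k$-fold Massey product on $X$ is non-trivial and every defined Massey product on $Y$ is trivial.
\end{thm}

We work with minimal strictly unital $C_\infty$-algebras; see \cite{CG08} and \cite[Sections 5 and 6]{MSZ} for the passage between these and cdga's. On such a model $(H,m_*)$, a product $\langle y_1,\dots,y_r\rangle$ is trivial if and only if there are $b_{ij}\in H$ of degree $1+\sum_{i<l\leq j}(|y_l|-1)$, with $b_{i-1,i}=y_i$, such that
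\begin{equation}\label{eq:MC}
\sum_{i=i_0<\dots<i_s=j}\pm\,m_s(b_{i_0i_1},\dots,b_{i_{s-1}i_s})=0\qquad\text{for all }0\leq i<j\leq r .
\end{equation}
It is defined if and only if the equations with $(i,j)\neq(0,r)$ can be solved. Indeed, \eqref{eq:MC} is the Maurer--Cartan equation for a strictly upper triangular matrix. Solutions push forward along $A_\infty$-morphisms, and on a cdga the equation is the one from Section \ref{sec:prelim}.

\subsection{The target}

Put $d_i=D+2^{i+1}$ for $0\leq i\leq k$, where $D$ is even and sufficiently large in terms of $k$. Let $n=d_0+\dots+d_k-k+2$. Consider the free graded Lie algebra on $u_1,\dots,u_k,v$, with $|u_i|=d_i-1$ and $\partial v=[\cdots[u_1,u_2],\dots,u_k]$. It is dual to a minimal $C_\infty$-algebra with basis $1,\xi_1,\dots,\xi_k,\eta_0$, in which $m_k(\xi_1,\dots,\xi_k)=\pm\eta_0$. For the product $\langle\xi_1,\dots,\xi_k\rangle$, all $b_{ij}$ with $j-i\geq2$ vanish for degree reasons. So this product is defined and non-trivial.

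Let $A$ be a corresponding cdga, and let $H$ be a minimal model of $P_nA$. The product is still non-trivial on $H$. There is a basis
\[
1,\quad\xi_0,\dots,\xi_k,\quad\eta_0,\dots,\eta_k,\quad\omega
\]
of $H$, with $|\xi_i|=d_i$, $|\eta_i|=n-d_i$ and $\xi_i\eta_i=\omega$.

Up to errors bounded in terms of $k$, the positive degrees are $D$, $kD$ and $(k+1)D$. Hence, apart from the products $\xi_i\eta_i$, a non-zero operation on basis elements of positive degree must be $m_k$ or $m_{k+1}$ with all inputs among the $\xi_i$. The output of such an $m_{k+1}$ has degree congruent to $n+1$ modulo $2$, so it vanishes. If $m_k(\xi_{i_1},\dots,\xi_{i_k})$ has the degree of $\eta_j$, then $\sum_t2^{i_t}=\sum_{l\neq j}2^l$. The right side has $k$ non-zero binary digits, so $i_1,\dots,i_k$ are the indices different from $j$, each taken once.

\subsection{The domain}

For each triple $\sigma=(j,p,q)$ of distinct indices in $\{0,\dots,k\}$, adjoin to $H$ four new basis elements $\alpha_\sigma$, $\gamma_\sigma$, $\xi_j\alpha_\sigma$, $\xi_j\gamma_\sigma$, where
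\[
|\alpha_\sigma|=d_p+d_q-1,\qquad|\gamma_\sigma|=|\eta_j|-|\alpha_\sigma| .
\]
Let $\xi_j,\alpha_\sigma,\gamma_\sigma$ multiply as in the cohomology of a product of three spheres, with $\alpha_\sigma\gamma_\sigma=\eta_j$. All other products of a new element with a basis element of positive degree are zero. Extend $m_k$ by zero whenever an input is new, and call the result $H^+$. Each pair $\alpha_\sigma,\gamma_\sigma$ plays the role of the pair $\alpha,\gamma$ in \cite[Section 4]{MSZ}.

The multiplication is graded commutative and satisfies Poincar\'e duality. It is associative, because three basis elements of positive degree have non-zero product, in either bracketing, only if they are $\xi_j,\alpha_\sigma,\gamma_\sigma$ in some order. The shuffle relations for $m_k$ are inherited from $H$.

It remains to check the $A_\infty$-relations involving $m_k$, on inputs of positive degree. No operation on such inputs has output in the span of the $\xi_i$. So the only possibly non-zero terms are products of a value of $m_k$ with a further input. These vanish if some input is new, and otherwise the relation already holds in $H$. Thus $H^+$ is a $C_\infty$-algebra, and $H\subset H^+$ is a strict morphism.

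\begin{proof}[Proof of Theorem \ref{thm:none}]
Rectify $H\subset H^+$ to a map of cdga's, and let $Y\to X$ be its spatial realization. It has non-zero degree, since $\omega$ is sent to $\omega$. Let $\langle y_1,\dots,y_r\rangle$ be a defined product on $H^+$, so that $y_iy_{i+1}=0$ for all $i$. By Lemma \ref{lem:triv} we may assume that all $y_i$ are non-zero. Their degrees then exceed $D$.

If $r>k$, the product has degree greater than $(k+1)D$. It therefore lies in a zero group or in the top degree, and is trivial by Lemma \ref{lem:triv}.

If $r<k$, or if $r=k$ and $m_k(y_1,\dots,y_k)=0$, then \eqref{eq:MC} is solved by taking $b_{ij}=0$ for $j-i\geq2$.

Otherwise $r=k$, each $y_t$ is a multiple of some $\xi_{i_t}$, and the $i_t$ are distinct and omit exactly one index $j$. The value $m_k(y_1,\dots,y_k)$ is a multiple of $\eta_j$. Put $\sigma=(j,i_1,i_2)$, $b_{02}=\alpha_\sigma$ and $b_{2k}=c\gamma_\sigma$ with $c\in\Q$, and let all other entries above the superdiagonal be zero. We have $\alpha_\sigma y_3=0=y_2\gamma_\sigma$, because $i_2,i_3\neq j$. So all equations in \eqref{eq:MC} hold except possibly the one for $(0,k)$, which reads
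\[
\pm\,c\,\eta_j\pm m_k(y_1,\dots,y_k)=0 .
\]
This holds for a suitable $c$.
\end{proof}

\begin{rem}
Since $X$ is not formal, neither is $Y$, by \cite[Theorem A]{MSZ23}. So non-formality passes to every dominating space, but no Massey product need detect it there.
\end{rem}

\begin{thebibliography}{MSZ23}

\bibitem[BT00]{BT00} I.~K. Babenko and I.~A. Taimanov, \emph{Massey products in symplectic manifolds}, Sb. Math. 191 (2000), 1107--1146.

\bibitem[CG08]{CG08} X.~Z. Cheng and E.~Getzler, \emph{Transferring homotopy commutative algebraic structures}, J. Pure Appl. Algebra 212 (2008), 2535--2542.

\bibitem[CF64]{CF64} P.~E. Conner and E.~E. Floyd, \emph{Differentiable periodic maps}, Springer, 1964.

\bibitem[Dw75]{Dw75} W.~G. Dwyer, \emph{Homology, Massey products and maps between groups}, J. Pure Appl. Algebra 6 (1975), 177--190.

\bibitem[E26]{E26} C.~Emprin, \emph{Formality transmission}, arXiv:2610.39767.

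\bibitem[Ha83]{Ha83} S.~Halperin, \emph{Lectures on minimal models}, M\'em. Soc. Math. France 9--10 (1983).

\bibitem[Ko61]{Ko61} B.~Kostant, \emph{Lie algebra cohomology and the generalized Borel--Weil theorem}, Ann. of Math. 74 (1961), 329--387.

\bibitem[K66]{K66} D.~Kraines, \emph{Massey higher products}, Trans. Amer. Math. Soc. 124 (1966), 431--449.

\bibitem[M23]{M23} A.~Milivojevi\'c, \emph{On the behavior of Massey products under field extension}, arXiv:2304.10296.

\bibitem[MSZ22]{MSZ} A.~Milivojevi\'c, J.~Stelzig and L.~Zoller, \emph{Poincar\'e dualization and Massey products}, arXiv:2203.15098.

\bibitem[MSZ23]{MSZ23} A.~Milivojevi\'c, J.~Stelzig and L.~Zoller, \emph{Formality is preserved under domination}, arXiv:2306.12364.

\bibitem[Mi54]{Mi54} J.~Milnor, \emph{Link groups}, Ann. of Math. 59 (1954), 177--195.

\bibitem[Ta66]{Ta66} D.~K. Taylor, \emph{Ideals generated by monomials in an $R$-sequence}, Ph.D. thesis, University of Chicago, 1966.

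\bibitem[Ta10]{Ta10} L.~R. Taylor, \emph{Controlling indeterminacy in Massey triple products}, Geom. Dedicata 148 (2010), 371--389.

\bibitem[Th54]{Th54} R.~Thom, \emph{Quelques propri\'et\'es globales des vari\'et\'es diff\'erentiables}, Comment. Math. Helv. 28 (1954), 17--86.

\end{thebibliography}

\end{document}
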